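\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}{Result}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qu}{\mathcal Q_U}
\newcommand{\Qb}{\mathcal Q_B}
\newcommand{\Of}{\Omega_f}
\newcommand{\Ob}{\Omega_b}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Nematic elastomer foundations at arbitrary Frank stiffness:\\ $\Gamma$-limits and scaling laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

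\begin{abstract}
We study the model of Cesana and Le\'on Baldelli for an elastic membrane bonded to a thin nematic elastomer, with no assumption on the ratio $\delta_\e$ between the nematic length and the thickness $\e$. We compute the $\Gamma$-limit of the uniaxial energy in every regime, and show that it is their biaxial foundation if and only if $\delta_\e\to0$. When $\delta_\e\to\delta\in(0,\infty)$, the foundation has a density given by a cell formula, equal to the monodomain energy above a finite threshold. As $\delta\to0$, this density exceeds the biaxial one by $\delta^{1-o(1)}$ in a disc of displacements, by order $\delta^{2/3}$ in an explicit annulus, and not at all beyond. On the circle between the disc and the annulus our bounds do not match.
\end{abstract}

\tableofcontents

\section{Introduction}

A nematic liquid crystal elastomer (NLCE) is a rubber whose network carries rod-like molecules. The network elongates along their common direction, the director, which is free to turn. By mixing differently oriented domains, the material can follow a range of deformations at no elastic cost \cite{WT}. This soft behaviour was explained by relaxation in \cite{DD} for bulk samples and in \cite{CPB} for membranes. In the linearised theory, relaxation replaces Frank's uniaxial order tensors by their convex hull, the biaxial tensors of De Gennes \cite{C11}. The mixing is resisted by curvature energy, which gives the material a length scale.

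Cesana and Le\'on Baldelli \cite{CLB18} considered a NLCE layer clamped to a substrate and covered by a stiff film. They proved that, as the thickness $\e$ vanishes, the uniaxial energy $\Gamma$-converges to the energy $E_0$ of a membrane on a biaxial foundation. Their recovery sequence assumes $\delta_\e\ll\e$, where $\delta_\e$ is the nematic length divided by the thickness. The sequel \cite{CLB22} includes bending and electric fields and treats two extreme regimes, which in our notation are $\delta_\e\to0$ and $\e\delta_\e\to\infty$. To our knowledge two questions have remained open: what happens between these regimes, and how large is the error made by relaxing the order tensor?

The second question asks for an energy scaling law. For finitely many wells there is an extensive theory starting from Kohn and M\"uller \cite{KM}; see \cite{ChC,CM} for the exponents $2/3$ and $4/5$ of two-well problems, and \cite{MR} for higher order laminates. The wells of a NLCE form a connected manifold, and this affects both bounds. It is not evident that a change of director must cost surface energy. Moreover, convex integration produces stress-free states with affine boundary values \cite{ADD}. The quantitative scheme of \cite{RZZ}, which applies to planar NLCEs \cite[Remark~3.12]{CDRZZ}, gives gradients in $W^{s,p}$ for $sp$ below a non-optimal exponent, and such regularity translates into upper bounds on the energy \cite{RTZ}. The full range $sp<1$ is known for orthogonal matrices, through origami constructions \cite{DMP}.

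In this paper we compute the $\Gamma$-limit for every sequence $\delta_\e$, and we find the exponent of the relaxation error for every displacement outside one circle. Two estimates carry the analysis. The first is a three-dimensional construction of energy $O(\delta^\gamma)$, for every $\gamma<1$. It iterates the four-state pattern of \cite{C11}, also used in \cite{CLB18}, in the manner of \cite{MS,RZZ}. The new ingredient is a cut-off that is uniform over all mean strains and wastes an arbitrarily small volume fraction. The second is a lower bound on the cost of planar director walls. It follows the compensated compactness method of Tartar and DiPerna \cite{T,DP}, as adapted to singular perturbations in \cite{DKMO}; see \cite{GMPS} for trigonometric entropies in that setting.

\medskip
The paper is organised as follows. Section~\ref{sec:model} recalls the model and introduces the cell problem. The results are presented in Section~\ref{sec:results}, proved in Section~\ref{sec:proofs} and discussed in Section~\ref{sec:disc}. The Appendix contains the two estimates just described, which do not depend on the bilayer geometry.

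\subsection{The energy functional}

Given Lam\'e coefficients $\lambda,\mu>0$ and a symmetric $3\times3$ matrix $M$, set
\[
\beta=\frac{\lambda}{2\mu},\qquad \theta=\frac1{1+\beta},\qquad \mathbb CM=M+\beta(\tr M)I,\qquad W(M)=\mathbb CM:M .
\]
The uniaxial tensors $Q(n)=n\otimes n-I/3$, $n\in S^2$, form the set $\Qu$. Its convex hull $\Qb$ consists of the matrices $S-I/3$ with $S$ positive semidefinite and $\tr S=1$. In units of its thickness and stiffness, the nematic layer has energy density
\[
W(e(u)-Q)+\delta^2|\nabla Q|^2,\qquad Q\in\Qu,
\]
where $e(u)$ is the symmetrised gradient of the displacement. The density of the film is a large multiple of $W(e(u))$.

\subsection{Notation and Preliminaries}

We write $x=(x',x_3)$, $\be_i$ for the canonical basis, $N=\be_3\otimes\be_3$, $\odot$ for the symmetrised tensor product, and $Y=(0,1)^2\times(-1,0)$. Positive constants $c,C$ may change from line to line. We use two standard facts.
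\begin{itemize}
\item[(K)] If $u\in H^1(Y;\R^3)$ vanishes on the bottom face, then $\|u\|_{H^1}\le C\|e(u)\|_{L^2}$. This Korn inequality holds uniformly for boxes whose horizontal sides lie in $[1,2]$.
\item[(L)] On a box, every $Q\in H^1$ with values in $\Qu$ equals $Q(n)$ for some $n\in H^1$ with values in $S^2$, and $|\nabla Q|^2=2|\nabla n|^2$ \cite{BZ}.
\end{itemize}
The constraint $|n|=1$ is restored by the device of Hardt, Kinderlehrer and Lin \cite{HKL}.

\begin{lemma}\label{lem:proj}
Let $U\subset\R^3$ be open and bounded and $m\in H^1(U;\R^3)$ with $|m|\le1$. There is $n\in H^1(U;S^2)$ with $|n-m|\le3(1-|m|)$ and $\int_{\{|m|<1\}}|\nabla n|^2\le C\int_{\{|m|<1\}}|\nabla m|^2$, where $C$ is universal.
\end{lemma}
\begin{proof}
For $|a|<1/2$ let $\Pi_a(z)$ be the point where the ray from $a$ through $z$ meets $S^2$. Then $|\Pi_a(z)-z|\le3(1-|z|)$ and $|\nabla\Pi_a(z)|\le C|z-a|^{-1}$. The last bound is square integrable in $a$, so $n=\Pi_a\circ m$ works for a suitable $a$.
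\end{proof}

\section{Modelling the problem}\label{sec:model}

\subsection{The rescaled configuration}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz open set, $\Of=\omega\times(0,1)$, $\Ob=\omega\times(-1,0)$ and $\Omega=\omega\times(-1,1)$. Displacements belong to $\mathcal V=\{u\in H^1(\Omega;\R^3):u(\cdot,-1)=0\}$. Put $\nabla_\e=(\e\partial_1,\e\partial_2,\partial_3)$, $e_\e=\operatorname{sym}\nabla_\e$ and $w=\e^{-2}u_3$. In this notation the uniaxial functional $E_{U,\e}$ of \cite{CLB18} is
\begin{equation}\label{eq:E}
E_\e(u)=\frac12\int_{\Of}W\big(e_\e(u'/\e,w)\big)+\frac12\inf_{Q\in H^1(\Ob;\Qu)}\int_{\Ob}W\big(e_\e(u',w)-Q\big)+\delta_\e^2|\nabla_\e Q|^2
\end{equation}
on $\mathcal V$, and $+\infty$ elsewhere. Here $\delta_\e>0$ is arbitrary. As in \cite{CLB18}, $\Gamma$-limits refer to strong $L^2(\Of)$ convergence of the restrictions to the film.

\subsection{The cell problem}

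For $\xi\in\R^2$ let $A(\xi)=(\xi,0)\odot\be_3$. For trace-free symmetric $M$ let
\[
\|M\|^2=\min_{k\in\R}W(M+kN)=|M|^2-\theta M_{33}^2 ;
\]
the minimum is attained at $k=-\theta M_{33}$. The biaxial density of \cite{CLB18} and its monodomain counterpart are
\[
f_0(\xi)=\min_{Q\in\Qb}\|A(\xi)-Q\|^2,\qquad f_\infty(\xi)=\min_{Q\in\Qu}\|A(\xi)-Q\|^2 .
\]

Consider $\R^3$-valued fields $\phi$ on $\R^2\times(0,1)$ and $\psi,n$ on $\R^2\times(-1,0)$, with $|n|=1$. We call the triple \emph{admissible} if it is periodic with respect to a horizontal square lattice, of any size and orientation, is of class $H^1$ on bounded sets, and satisfies
\begin{equation}\label{eq:bc}
\psi=0\ \text{ on }\{x_3=-1\},\qquad \psi'=0,\ \ \psi_3=\phi_3\ \text{ on }\{x_3=0\}.
\end{equation}
Writing $\av{\cdot}$ for the mean over a period of the relevant layer, we define for $0<\delta<\infty$
\begin{equation}\label{eq:cell}
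f_\delta(\xi)=\inf_{\text{admissible}}\Big\{\av{W(e(\phi))}+\big\langle W(A(\xi)+e(\psi)-Q(n))+\delta^2|\nabla Q(n)|^2\big\rangle\Big\}.
\end{equation}
Then $f_\delta$ is radial, $\sqrt{f_\delta}$ is $1$-Lipschitz by the triangle inequality, and
\begin{equation}\label{eq:mono}
f_\delta\le f_{\delta'}\le(\delta'/\delta)^2f_\delta\qquad\text{for }0<\delta\le\delta'<\infty.
\end{equation}

\section{The membrane regime}\label{sec:results}

\subsection{Statement of the Problem and Main Results}

Along a subsequence we may always assume that
\begin{equation}\label{eq:regime}
\delta_\e\to\delta\in[0,\infty],\qquad \e\delta_\e\to\ell\in[0,\infty].
\end{equation}
Note that $\ell>0$ forces $\delta=\infty$. For $\bar u\in H^1(\omega;\R^2)$ define the foundation energy
\[
\mathcal F(\bar u)=\begin{cases}
\displaystyle\int_\omega f_\delta(\bar u)&\text{if }\ell=0,\\[2mm]
\displaystyle\min_{Q\in H^1(\omega;\Qu)}\int_\omega\|A(\bar u)-Q\|^2+\ell^2|\nabla Q|^2&\text{if }0<\ell<\infty,\\[2mm]
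\displaystyle\min_{Q\in\Qu}\int_\omega\|A(\bar u)-Q\|^2&\text{if }\ell=\infty .
\end{cases}
\]
If $u=(\bar u,0)$ in $\Of$, set
\[
E_{\delta,\ell}(u)=\frac12\int_\omega W_2(\bar u)+\frac12\mathcal F(\bar u),\qquad W_2(\bar u)=|e(\bar u)|^2+\frac{\lambda}{\lambda+2\mu}(\Div\bar u)^2,
\]
and set $E_{\delta,\ell}=+\infty$ otherwise. The limit found in \cite{CLB18} is $E_0=E_{0,0}$.

\begin{result}[all regimes, cf.\ Theorem~\ref{thm:gamma}]
Under \eqref{eq:regime}, $E_\e$ $\Gamma$-converges to $E_{\delta,\ell}$. For an arbitrary sequence $\delta_\e$, the $\Gamma$-limit is $E_0$ if and only if $\delta_\e\to0$.
\end{result}

To describe $f_\delta$, let $c_*$ be the unique root in $(0,1)$ of $\theta(1+c)(1+3c)=12c$, and put
\[
\xi_*=2\sqrt{\frac{1-c_*}{1+c_*}} .
\]

\begin{result}[scaling laws, cf.\ Theorem~\ref{thm:density}]
There is $\delta_c<\infty$ such that $f_\delta=f_\infty$ for $\delta\ge\delta_c$. As $\delta\to0$,
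\[
f_\delta(\xi)-f_0(\xi)\quad\begin{cases}
=\delta^{1-o(1)}&\text{if }|\xi|<2/3,\\
\text{is comparable to }\delta^{2/3}&\text{if }2/3<|\xi|<\xi_*,\\
=0&\text{if }|\xi|\ge\xi_* .
\end{cases}
\]
\end{result}

The three ranges correspond to the rank of $Q+I/3$ at the optimal biaxial tensor. In the first the rank is three and the foundation is stress-free. In the second the rank is two and a stress confines the director to a plane. In the third the optimal tensor is already uniaxial.

\section{Proof of the Theorems}\label{sec:proofs}

\subsection{Minimising sequences: compactness}

Let $D\subset\omega$ be a square. Tile it by squares with side in $[\e,2\e]$, stretch these by $1/\e$ and apply (K). For $\psi$ vanishing on $\{x_3=-1\}$ and small $\e$ we obtain
\begin{equation}\label{eq:korn}
\|\psi\|_{L^2(D\times(-1,0))}+\|\psi(\cdot,0)\|_{L^2(D)}\le C\|e_\e(\psi)\|_{L^2(\Ob)} .
\end{equation}

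\begin{lemma}\label{lem:comp}
If $\sup_\e E_\e(u^\e)<\infty$, then $w^\e$ is bounded in $L^2(\Omega)$ and, along a subsequence, $u^\e\wto(\bar u,0)$ in $H^1(\Of)$ with $\bar u\in H^1(\omega;\R^2)$.
\end{lemma}
\begin{proof}
Both strains in \eqref{eq:E} are bounded in $L^2$. Hence so is $\partial_3w^\e$, and therefore $w^\e$. In the film, $e(u^\e)$ is bounded and $e_{i3}(u^\e)\to0$. By \eqref{eq:korn} the trace of $u^\e$ on $D\times\{0\}$ is bounded, so Korn's inequality bounds $u^\e$ in $H^1(\Of)$. Any weak limit has $u_3=0$ and $e_{i3}(u)=0$, whence $\partial_3u'=0$.
\end{proof}

We next separate the membrane energy from the rest. Fix $\bar u\in H^1(\omega;\R^2)$. Choose $k^\e\in C_c^\infty(\omega)$ with $k^\e\to k:=-(1-\theta)\Div\bar u$ and $\e\nabla k^\e\to0$ in $L^2$. The formulas
\begin{equation}\label{eq:change}
(u',w)=\begin{cases}(\bar u+\e\phi',\ x_3k^\e+\phi_3)&\text{in }\Of,\\
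\big((1+x_3)[\bar u+\e\phi'(x',-\sqrt\e\,x_3)]+\psi',\ \psi_3\big)&\text{in }\Ob\end{cases}
\end{equation}
put $\mathcal V$ in bijection with the $H^1$ pairs $(\phi,\psi)$ that satisfy \eqref{eq:bc}. Let
\[
\mathcal G_\e(\phi,\psi,Q)=\int_{\Of}W(e_\e(\phi))+\int_{\Ob}W(A(\bar u)+e_\e(\psi)-Q)+\delta_\e^2|\nabla_\e Q|^2 .
\]

\begin{lemma}\label{lem:red}
Suppose $(u^\e)'\wto\bar u$ in $H^1(\Of)$. If either $E_\e(u^\e)$ or $\inf_Q\mathcal G_\e(\phi^\e,\psi^\e,Q)$ is bounded, then
\[
2E_\e(u^\e)=\int_\omega W_2(\bar u)+\inf_Q\mathcal G_\e(\phi^\e,\psi^\e,Q)+o(1).
\]
\end{lemma}
\begin{proof}
Let $z^\e=\e(\phi^\e)'=(u^\e)'-\bar u$ in $\Of$. The film strain is $\kappa+e_\e(\phi^\e)+o(1)$ in $L^2$, where $\kappa=e(\bar u)+kN$. We have $W(\kappa)=W_2(\bar u)$ and $(\mathbb C\kappa)\be_3=0$. The cross term is therefore $2\int(\mathbb C\kappa)_{\alpha\beta}e_{\alpha\beta}(z^\e)$, summed over $\alpha,\beta\le2$, and it tends to zero.

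In $\Ob$ put $\tilde z^\e=z^\e(x',-\sqrt\e\,x_3)$. Then
\[
\|\tilde z^\e\|_{L^2}^2\le\sup_{x_3}\|z^\e(\cdot,x_3)\|_{L^2(\omega)}^2\le C\|z^\e\|_{L^2}\|z^\e\|_{H^1}\to0,\qquad \|\nabla_\e\tilde z^\e\|_{L^2}^2\le\sqrt\e\,\|\nabla z^\e\|_{L^2}^2\to0 .
\]
So the nematic strain is $A(\bar u)+e_\e(\psi^\e)+o(1)$ in $L^2$. The resulting error in the energy is uniform in $Q$, because $\Qu$ is bounded.
\end{proof}

\subsection{The homogeneous states}

By symmetry take $\xi=|\xi|\be_1$, and write $A=A(\xi)$. Given a trace-free symmetric matrix $Q_0$, set
\[
A_0=A+\theta(Q_0)_{33}N,\qquad\sigma=\mathbb C(A_0-Q_0).
\]
Then $\sigma_{33}=0$, and for trace-free $Q=Q_0+P$,
\begin{equation}\label{eq:expand}
\|A-Q\|^2=\|A-Q_0\|^2-2\sigma:P+\|P\|^2 .
\end{equation}
In \eqref{eq:cell} write $\psi=\theta(Q_0)_{33}(1+x_3)\be_3+u$ and shift $\phi_3$ by the corresponding constant. The triple $(\phi,u,n)$ is again admissible. By \eqref{eq:bc} and periodicity $\av{e(u)}$ is a multiple of $N$, so $\av{\sigma:e(u)}=0$. With $P=Q(n)-Q_0$ this gives
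\begin{equation}\label{eq:excess}
f_\delta(\xi)=\|A-Q_0\|^2+\inf\Big\{\av{W(e(\phi))}+\big\langle W(e(u)-P)-2\sigma:P+\delta^2|\nabla P|^2\big\rangle\Big\}.
\end{equation}

\begin{lemma}\label{lem:hom}
The minimisers $Q^B$ and $Q^U$ defining $f_0(\xi)$ and $f_\infty(\xi)$ are unique. There is $c>0$ such that
\begin{equation}\label{eq:growth}
\|A-Q\|^2\ge f_\infty(\xi)+c|Q-Q^U|^2\qquad\text{for all }Q\in\Qu,\ |\xi|\le\xi_* .
\end{equation}
Let $S=Q^B+I/3$ and let $\sigma$ correspond to $Q_0=Q^B$.
\begin{enumerate}
\item[i)] If $|\xi|<2/3$, then $S$ is positive definite and $\sigma=0$.
\item[ii)] If $2/3\le|\xi|<\xi_*$, then $S=s_2a_2\otimes a_2+s_3a_3\otimes a_3$ with $s_2,s_3>0$, for an orthonormal basis $(a_i)$ with $a_2=\be_2$ and $a_1\cdot\be_3\ne0$. Moreover $-\sigma:(Q(n)-Q^B)=\tau(n\cdot a_1)^2$, where $\tau=0$ if $|\xi|=2/3$ and $\tau>0$ otherwise.
\item[iii)] If $|\xi|\ge\xi_*$, then $Q^B=Q^U$.
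\end{enumerate}
\end{lemma}
\begin{proof}
For $n=(\sin\frac t2\cos\varphi,\sin\frac t2\sin\varphi,\cos\frac t2)$ with $t\in[0,\pi]$,
\[
\|A-Q(n)\|^2=\tfrac12|\xi|^2+\tfrac23-|\xi|\sin t\cos\varphi-\tfrac\theta4\big(\cos t+\tfrac13\big)^2 .
\]
We may take $\varphi=0$ and, comparing $t$ with $\pi-t$, also $t\le\pi/2$. The $t$-derivative is then $(H(t)-|\xi|)\cos t$, where $H(t)=\frac\theta2(\sin t+\frac13\tan t)$ increases from $0$ to $\infty$. So $Q^U$ is unique and is given by $H(t)=|\xi|$. It is a nondegenerate minimum. Indeed, for $\xi\neq0$ the Hessian in $(t,\varphi)$ is diagonal with entries $H'(t)\cos t$ and $|\xi|\sin t$, while for $\xi=0$ the function is a constant plus $\theta t^2/3+O(t^4)$. Compactness of $[0,\xi_*]$ gives \eqref{eq:growth}.

By strict convexity $Q^B$ is unique. By \eqref{eq:expand}, $Q_0\in\Qb$ equals $Q^B$ if and only if $\sigma:(Q-Q_0)\le0$ on $\Qb$. This means that the range of $Q_0+I/3$ lies in the top eigenspace of $\sigma$.

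Test this condition with $Q_0=Q^U=Q(n)$ and write $c=\cos t$. Then $n$ is an eigenvector of $A_0$ with eigenvalue $b_+=\theta(1+c)(1+3c)/(12c)$. The other eigenvalues are $0$ and some $b_-\le0$. Up to an additive constant, $\sigma$ has eigenvalues $b_+-1$, $0$, $b_-$. Hence $Q^U=Q^B$ if and only if $b_+\ge1$, that is $c\le c_*$, that is $|\xi|\ge H(\arccos c_*)=\xi_*$.

If $|\xi|\le2/3$, then $Q^B=A$, $\sigma=0$, and $S$ has eigenvalues $\frac13$, $\frac13\pm\frac12|\xi|$. In particular $\xi_*>2/3$. Conversely, if $\sigma$ is a multiple of $I$, then $\sigma_{33}=0$ gives $\sigma=0$, so $Q^B=A$ and $|\xi|\le2/3$. For $2/3<|\xi|<\xi_*$ it follows that $S$ has rank two and that $\sigma=pI-\tau a_1\otimes a_1$, with $p\in\R$, $\tau>0$ and $Sa_1=0$.

Finally, in case ii) the matrix $A_0$ equals $S+\sigma$ up to a multiple of $I$. So $a_1$ belongs to its lowest eigenvalue and the eigenvectors of $A_0$ diagonalise $S$. The eigenvalues of $A_0$ are simple, the middle one belongs to $\be_2$, and $\be_1$ is not an eigenvector. Thus $a_2=\be_2$ and $a_1\cdot\be_3\ne0$.
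\end{proof}

\subsection{The foundation density}

\begin{theorem}\label{thm:density}
For every $\xi$, the map $\delta\mapsto f_\delta(\xi)$ is non-decreasing and continuous on $[0,\infty]$. It is constant if $|\xi|\ge\xi_*$. There is $\delta_c<\infty$, depending only on $\beta$, such that $f_\delta=f_\infty$ for $\delta\ge\delta_c$. For $0<\delta\le1$ and every $\gamma<1$,
\begin{align*}
c\,\delta&\le f_\delta(\xi)-f_0(\xi)\le C_\gamma\,\delta^{\gamma}&&\text{if }|\xi|<2/3,\\
c\,\delta&\le f_\delta(\xi)-f_0(\xi)\le C_\gamma\,\delta^{4\gamma/5}&&\text{if }|\xi|=2/3,\\
c\,\delta^{2/3}&\le f_\delta(\xi)-f_0(\xi)\le C\,\delta^{2/3}&&\text{if }2/3<|\xi|<\xi_* ,
\end{align*}
with positive constants depending on $\xi$ and $\beta$.
\end{theorem}

Taking $Q_0=Q^B$ in \eqref{eq:excess} shows $f_\delta\ge f_0$. Taking $Q_0=Q^U$ and $\phi=u=P=0$ shows $f_\delta\le f_\infty$. By Lemma~\ref{lem:hom} this settles $|\xi|\ge\xi_*$. For $|\xi|<\xi_*$, the difference $f_\delta-f_0$ is comparable to the infimum of
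\begin{equation}\label{eq:model}
\av{|e(\phi)|^2}+\av{g+\tau(n\cdot a_1)^2},\qquad g:=|S+e(u)-n\otimes n|^2+\delta^2|\nabla n|^2,
\end{equation}
where $\tau=0$ for $|\xi|\le2/3$. The theorem follows from the next three lemmas, which together with \eqref{eq:mono} also give the continuity.

\begin{lemma}[Lower bound]
The lower bounds of Theorem~\ref{thm:density} hold.
\end{lemma}
\begin{proof}
\emph{Step 1. The boundary layer.} The infimum of $\int_Y|S+e(u)-n\otimes n|^2+|\nabla n|^2$, over unit fields $n$ and over $u$ vanishing on the bottom face, is positive. Otherwise, by (K), a minimising sequence converges to a constant $n$ and an affine $u$ vanishing on that face. Then $S_{\alpha\beta}=n_\alpha n_\beta$ for $\alpha,\beta\le2$. But this block of $S$ is positive definite, because $\ker S$ contains no nonzero horizontal vector.

By scaling, $\int g\ge c\delta^3$ on every cube of side $\delta$ resting on $\{x_3=-1\}$. Averaging over the position of the cube gives $\av g\ge c\delta$.

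\emph{Step 2. The displacement is small.} Now let $\tau>0$ and $X=\av{g+(n\cdot a_1)^2}$. Write $\partial_a=a_1\cdot\nabla$ and $u_a=u\cdot a_1$. Since $Sa_1=0$ and $\tr S=1$,
\[
\av{|e(u)a_1|^2+(\Div u)^2}\le CX .
\]
Lines parallel to $a_1$ cross the clamped face, so Poincar\'e's inequality along them gives $\av{u_a^2}\le C\av{(\partial_au_a)^2}\le CX$. Test the identity
\[
\Delta u_a=2\Div(e(u)a_1)-\partial_a\Div u
\]
with $\zeta^2u_a$, where $\zeta=\min\{1,-2x_3\}$. This yields $\av{\zeta^2|\nabla u_a|^2}\le CX$. As $\partial_au=2e(u)a_1-\nabla u_a$, a second use of Poincar\'e's inequality gives
\[
\av{|u|^2\mathbf 1_{\{x_3<-1/2\}}}\le CX .
\]

\emph{Step 3. The walls.} Let $0<h\le1/8$. Average over the discs of radius $h$ that are orthogonal to $a_1$ and centred in $\{-7/8<x_3<-5/8\}$. We find one such disc $B$ on which $u$ and $n$ are of class $H^1$ and
\[
\fint_B|u|^2+g+(n\cdot a_1)^2\le C_0X,
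\]
with $C_0$ independent of $h$. Let $\kappa$ be the constant of Proposition~\ref{prop:wall} and choose $h=(C_0X/\kappa)^{1/2}$. If this exceeds $1/8$, then $X\ge c$ and we are done. Otherwise apply the proposition to the projections $v,m$ of $u,n$ on the plane of $B$, noting that $(1-|m|^2)^2\le(n\cdot a_1)^2$. Either $C_0X\ge\kappa\delta/h$, which means $X\ge c\delta^{2/3}$, or $\delta>\kappa h$. In the latter case $X\le C\delta^2$. Step 1 then bounds $\delta$ from below, and again $X\ge c\delta\ge c'\delta^{2/3}$.
\end{proof}

\begin{lemma}[Upper bound]
The upper bounds of Theorem~\ref{thm:density} hold.
\end{lemma}
\begin{proof}
We take $\phi=0$ and $u=0$ on both faces in \eqref{eq:model}.

\emph{Step 1. $|\xi|\le2/3$.} If $|\xi|<2/3$, extend periodically the fields of Proposition~\ref{prop:soft}. If $|\xi|=2/3$, apply that proposition to $(1-3\eta)S+\eta I$, whose least eigenvalue is $\eta$. The energy is at most $C\eta^2+C_\gamma(\delta/\sqrt\eta)^\gamma$, and we choose $\eta=\delta^{2/5}/3$.

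\emph{Step 2. $|\xi|>2/3$.} We use the branching of \cite{KM}. Let $z=\min\{-x_3,1+x_3\}$, $z_k=3^{-k}/2$ and $h_k=2^{-k}h$ with $h=\delta^{1/3}$. Let $K$ be the least integer $k\ge0$ with $z_k\le\delta$. Put
\[
G(y,t)=\min\big\{\dist(y,\Z),\ \dist(y,\Z+\tfrac12)+\tfrac12(1-t)\big\},
\]
and define the continuous function
\[
v(x_2,x_3)=\begin{cases}h_kG\Big(\dfrac{x_2}{h_k},\dfrac{z_k-z}{z_k-z_{k+1}}\Big)&\text{if }z_{k+1}\le z\le z_k,\ k<K,\\[2mm]
(z/z_K)\dist(x_2,h_K\Z)&\text{if }z\le z_K.\end{cases}
\]
Let $\chi=\partial_2v\in\{\pm1\}$ where $z>z_K$, and $\chi=1$ elsewhere in $\R^3$. Per unit horizontal area,
\[
\av{(\partial_3v)^2}\le C\sum_k\frac{h_k^2}{z_k}\le Ch^2,\qquad \av{(\partial_2v-\chi)^2}\le C\delta,\qquad |D\chi|\le C\sum_{k\le K}\Big(\frac{z_k}{h_k}+1\Big)\le\frac Ch+C(K+1).
\]
The mollification $\chi_\delta$ of $\chi$ at scale $\delta$ satisfies $\av{|\chi_\delta-\chi|^2+\delta^2|\nabla\chi_\delta|^2}\le C\delta|D\chi|$. Take
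\[
u=2\sqrt{s_2s_3}\,v\,a_3,\qquad n=\cos(\vartheta\chi_\delta)\be_2+\sin(\vartheta\chi_\delta)a_3,\qquad\vartheta=\arccos\sqrt{s_2}.
\]
Then $n\cdot a_1=0$. With $\chi$ in place of $\chi_\delta$, one would have $n\otimes n=S+2\sqrt{s_2s_3}\,\chi\,\be_2\odot a_3$. Hence $\av g\le C(h^2+\delta/h+\delta(K+1))\le C\delta^{2/3}$.
\end{proof}

\begin{lemma}[Rigidity]
There is $\delta_c$ such that $f_\delta(\xi)\ge f_\infty(\xi)$ for $\delta\ge\delta_c$ and $|\xi|\le\xi_*$.
\end{lemma}
\begin{proof}
Use \eqref{eq:excess} with $Q_0=Q^U$. Put $R=e(u)-\theta P_{33}N$ and $T=\mathbb C(\theta P_{33}N-P)$. Then $T_{33}=0$ and
\[
W(e(u)-P)=W(R)+2T:e(u)+\|P\|^2 .
\]
Integrate $T:e(u)$ by parts. The boundary terms vanish by \eqref{eq:bc} and $T_{33}=0$. Averaging (K) over translations gives $\av{|u|^2}\le C\av{|e(u)|^2}$, and therefore
\[
|\av{T:e(u)}|\le C\av{|\nabla P|^2}^{1/2}\av{|R|^2+|P|^2}^{1/2}.
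\]
By \eqref{eq:expand} and \eqref{eq:growth}, $\|P\|^2-2\sigma:P\ge c|P|^2$. So the braces in \eqref{eq:excess} are at least
\[
\av{|R|^2+c|P|^2+\delta^2|\nabla P|^2}-2|\av{T:e(u)}|,
\]
which is non-negative for large $\delta$.
\end{proof}

\subsection{The $\Gamma$-limit}

\begin{theorem}\label{thm:gamma}
Under \eqref{eq:regime}, $E_\e$ $\Gamma$-converges to $E_{\delta,\ell}$ in $L^2(\Of)$, and sequences of bounded energy are precompact in $L^2(\Of)$. For an arbitrary sequence $\delta_\e>0$, $E_\e$ $\Gamma$-converges to $E_0$ if and only if $\delta_\e\to0$.
\end{theorem}

Both bounds use the following cut-off. Let $D\subset\omega$ be an open square and $F\subset D$ the set of points within a small distance of $\partial D$. Let $\zeta\in C_c^\infty(D;[0,1])$ equal $1$ off $F$. Replace a triple $(\phi,\psi,n)$ over $D$ by $(\zeta\phi,\zeta\psi,\tilde n)$, where $\tilde n$ is obtained from $\zeta n+(1-\zeta)\be_3$ by Lemma~\ref{lem:proj} in the variables $(x'/\e,x_3)$. This preserves \eqref{eq:bc}, changes nothing off $F$, and gives $(0,0,\be_3)$ near $\partial D$. Over $F$,
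\begin{equation}\label{eq:cut}
\int|e_\e(\zeta\phi)|^2+|e_\e(\zeta\psi)|^2+|\nabla_\e\tilde n|^2\le C\int\big(|e_\e(\phi)|^2+|e_\e(\psi)|^2+|\nabla_\e n|^2\big)+C_\zeta\,\e^2\int\big(1+|\phi|^2+|\psi|^2\big),
\end{equation}
each term being integrated over its own layer.

\begin{lemma}[Lower bound]\label{lem:liminf}
If $(\phi^\e,\psi^\e)$ satisfy \eqref{eq:bc} and $\e\phi^\e\to0$ in $L^2(\Of)$, then $\liminf\mathcal G_\e(\phi^\e,\psi^\e,Q^\e)\ge\mathcal F(\bar u)$ for all $Q^\e\in H^1(\Ob;\Qu)$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which the energies converge to the lower limit, which we may assume finite. By \eqref{eq:korn}, $\psi^\e$ is bounded in $L^2$ over every square in $\omega$.

\emph{Step 1. $\delta=0$ or $\ell>0$.} By this bound and \eqref{eq:bc}, the thickness average of any weak limit of $e_\e(\psi^\e)$ is a multiple of $N$. Let $\bar Q\in L^2(\omega;\Qb)$ be the thickness average of a weak limit of $Q^\e$. By lower semicontinuity and Jensen's inequality, the elastic part of the energy is at least $\int_\omega\|A(\bar u)-\bar Q\|^2$ in the limit. This suffices if $\delta=0$.

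If $\ell>0$, then $Q^\e$ is bounded in $H^1$ and $\partial_3Q^\e\to0$. So $Q^\e\to\bar Q$ strongly in $L^2$ and $\bar Q\in H^1(\omega;\Qu)$. The curvature term is lower semicontinuous, and it forces $\bar Q$ to be constant if $\ell=\infty$.

\emph{Step 2. $\ell=0<\delta$.} We use the blow-up method \cite{FM}. Fix $\delta'\in(0,\delta)$. Integrated across the thickness, the energy densities converge weakly-$*$ along a subsequence to a measure $\nu$ on $\bar\omega$. Let $D\Subset\omega$ be a square with $\nu(\partial D)=0$, and let $\xi\in\R^2$.

Lift $Q^\e$ over $D$ by (L), cut off, stretch by $1/\e$ and extend periodically. The result is admissible for $f_{\delta'}(\xi)$. By \eqref{eq:cut}, the upper limit of its energy over $F$ is at most
\[
C\nu(\bar F)+C\int_F\big(1+|\bar u|^2+|\xi|^2\big),
\]
which vanishes as $F$ shrinks. Off $F$ we replace $A(\bar u)$ by $A(\xi)$ using the triangle inequality. Thus
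\[
\big(|D|f_{\delta'}(\xi)\big)^{1/2}\le\nu(D)^{1/2}+\|\bar u-\xi\|_{L^2(D)} .
\]
Take $\xi=\bar u(x_0)$ and shrink $D$ to $x_0$. This gives $d\nu/dx'\ge f_{\delta'}(\bar u)$ almost everywhere. Finally let $\delta'\uparrow\delta$ and use Theorem~\ref{thm:density}.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:limsup}
For every $\eta>0$ there are $(\phi^\e,\psi^\e,Q^\e)$ satisfying \eqref{eq:bc}, with $\e\phi^\e\wto0$ in $H^1(\Of)$ and $\limsup\mathcal G_\e\le\mathcal F(\bar u)+\eta$.
\end{lemma}
\begin{proof}
\emph{Step 1. $\delta=\infty$.} Take $Q\in H^1(\omega;\Qu)$, constant if $\ell=\infty$, and set $\phi=\theta Q_{33}\be_3$, $\psi=(1+x_3)\theta Q_{33}\be_3$. The energy tends to $\int_\omega\|A(\bar u)-Q\|^2+\ell^2|\nabla Q|^2$, the last term being absent if $\ell=\infty$. This proves the claim for $\ell>0$.

For $\ell=0$ we use that $H^1(\omega;\Qu)$ is dense in $L^2(\omega;\Qu)$. Indeed, one can approximate by maps that are constant on finitely many squares, and join each value to a fixed tensor along a path in $\Qu$ near the edges.

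\emph{Step 2. $\delta<\infty$.} Fix $\delta'\in(\delta,\infty)$. Choose finitely many disjoint squares $D_i$ that almost fill $\omega$, and vectors $\xi_i$ such that $\sum\xi_i\mathbf 1_{D_i}$ is close to $\bar u$ in $L^2$. Over $D_i$, evaluate an almost optimal triple for $f_{\delta'}(\xi_i)$ at $(x'/\e,x_3)$ and cut it off. Elsewhere use $(0,0,\be_3)$. Then $\e\phi^\e\wto0$ in $H^1$.

By periodic averaging and \eqref{eq:cut}, the upper limit of the energy over the cut-off region $F_i$ is at most $C_i|F_i|+C\int_{F_i}|\bar u|^2$. This is small when $F_i$ is thin. Since $\sqrt{f_{\delta'}}$ is Lipschitz, $\limsup\mathcal G_\e$ exceeds $\int_\omega f_{\delta'}(\bar u)$ by as little as we wish. Let $\delta'\downarrow\delta$ and use Theorem~\ref{thm:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Compactness is Lemma~\ref{lem:comp}. That lemma also shows that $\e\phi^\e\to0$ in $L^2$ along sequences of bounded energy converging to $(\bar u,0)$. The $\Gamma$-convergence then follows from Lemmas~\ref{lem:red}, \ref{lem:liminf} and~\ref{lem:limsup}. If $\delta_\e\not\to0$, some subsequence satisfies \eqref{eq:regime} with $\delta>0$. Then $E_{\delta,\ell}(0)\ge\frac12|\omega|f_\delta(0)>0=E_0(0)$ by Theorem~\ref{thm:density}.
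\end{proof}

\section{Discussion}\label{sec:disc}

The biaxial description of the foundation is valid exactly when the nematic length is small compared with the thickness. Once their ratio exceeds $\delta_c$, the limit density is that of a monodomain. The curvature energy itself appears in the limit only when the nematic length reaches the lateral size of the sample. In the relaxed regime, the accuracy of the biaxial model depends on the load: the error has exponent $1$ where the foundation is stress-free, and exponent $2/3$ where a stress coexists with microstructure.

Two points remain open. For $|\xi|<2/3$ we identify the exponent, but not a possible correction such as a power of $|\log\delta|$. For $|\xi|=2/3$ the error lies between $c\delta$ and $\delta^{4/5-o(1)}$, and we do not determine the exponent. On that circle no stress confines the director to a plane, so a matching lower bound seems to require a three-dimensional version of Proposition~\ref{prop:wall}. We have also kept to the in-plane model \eqref{eq:E}, and have not treated the bending and electric effects of \cite{CLB22}.

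\section{Appendix}

\subsection{An almost stress-free microstructure}

Let $\mathcal S$ be the set of positive definite symmetric $3\times3$ matrices of trace one. For $S\in\mathcal S$, denote the eigenvalues by $s_1\le s_2\le s_3$ and fix an orthonormal eigenbasis $(a_i)$.

\begin{proposition}\label{prop:soft}
For every $\gamma\in(0,1)$ there is $C_\gamma$ with the following property. Given $S\in\mathcal S$ and $\delta>0$, there are $u\in H^1_0(Y;\R^3)$ with $\Div u=0$, and $n\in H^1(Y;S^2)$ constant on $\partial Y$, such that
\[
\int_Y|S+e(u)-n\otimes n|^2+\delta^2|\nabla n|^2\le C_\gamma\big(\delta/\sqrt{s_1}\big)^\gamma .
\]
\end{proposition}

\begin{proof}
Constants without a subscript $\gamma$ are universal. We work in coordinates adapted to $S$. Let
\[
L_Sx=(\sqrt{s_i}\,x\cdot a_i)_{i=1,2,3},\qquad\text{so that}\quad L_S^TL_S=S,\quad|L_Sx|\le|x|.
\]
An \emph{$S$-cube} of side $\rho$ is the preimage under $L_S$ of a translate of $(0,\rho)^3$. For a bounded convex open set $U$, let $\mathcal E(S,U)$ be the infimum of
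\[
\fint_U|S+e(u)-m\otimes m|^2+\delta^2|\nabla m|^2
\]
over $u\in H_0^1(U)$ with $\Div u=0$ and $m\in a_3+H^1_0(U)$ with $|m|\le1$. The sign of $a_3$ is immaterial. On an $S$-cube of side $\rho$, this quantity depends only on $S$ and $t=\delta/\rho$. Put $d(S)=1-s_3$ and
\[
\Lambda(t)=\sup_{S\in\mathcal S}\frac{\mathcal E(S,\ S\text{-cube of side }\delta/t)}{d(S)} .
\]
For unit vectors $a$ we have
\begin{equation}\label{eq:defect}
|S-a\otimes a|^2\le2(1-a\cdot Sa).
\end{equation}
The choice $u=0$, $m=a_3$ therefore gives $\Lambda\le2$. Fix $t_0\in(0,1)$ and let $K=\sup_{t\ge t_0}t^{-\gamma}\Lambda(t)$, which is finite. Our aim is to bound $K$ independently of $t_0$.

\paragraph{Step 1. Filling a convex set.} Suppose that $L_SU$ contains a ball of radius $\varrho$ with $\delta/\varrho\ge t_0$. Decompose $L_SU$ into maximal dyadic cubes of sides $2^{-j}\varrho$, $j\ge0$. Those of generation $j\ge1$ lie within $C2^{-j}\varrho$ of the boundary. By convexity they miss the homothetic copy of $L_SU$ with ratio $1-C2^{-j}$ about the centre of the ball. Hence they fill a volume fraction at most $C2^{-j}$. Gluing almost optimal fields on the cubes gives
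\begin{equation}\label{eq:fill}
\mathcal E(S,U)\le CKd(S)\sum_{j\ge0}2^{-j}\Big(\frac{2^j\delta}\varrho\Big)^\gamma\le\frac{CK}{1-\gamma}\,d(S)\Big(\frac\delta\varrho\Big)^\gamma .
\end{equation}

\paragraph{Step 2. The four-state pattern as a sum of localised fields.} Let $\mathsf M$ be the density of $\sum_{j=1}^5t_jd_j$ for independent uniform $t_j\in[0,1]$, where the directions $d_j$ are $\be_1,\be_2,\be_3,(1,1,1),(2,3,1)$. Any three of them are linearly independent. Therefore the box spline $\mathsf M$ is compactly supported, of class $C^1$, and quadratic on finitely many polyhedra \cite[Chapter~I]{BHR}.

Summing its translates over $\Z^2\times\{0\}$ gives $\mathsf B(y_3)$, where $\mathsf B$ is the density of $t_3+t_4+t_5$. The function $\mathsf B''$ equals $1,-2,1$ on the three unit intervals of its support. Thus $\Psi(y)=\frac18[\mathsf M(y',2y_3)-\mathsf M(y',2y_3-1)]$ satisfies
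\[
\sum_{k\in\Z^3}\Psi(y-k)=\Phi(y_3),\qquad\Phi\text{ is $1$-periodic},\qquad|\Phi''|=2\ \text{ a.e.}
\]
Let $\varphi=\Phi'/2$ and $\tilde\Psi(y)=\Psi(y_3,y_1,y_2+\varphi(y_3))$. The integer translates of $\tilde\Psi$ sum to $\Phi(y_2+\varphi(y_3))$. The derivatives $\partial_1\tilde\Psi$ and $\partial_2\tilde\Psi$ are continuous and piecewise affine. Define
\[
w^0=\Big(\partial_2\tilde\Psi,\ \ \partial_3\Psi-\frac{s_1}{s_2}\partial_1\tilde\Psi,\ \ -\frac{s_2}{s_3}\partial_2\Psi\Big).
\]
This field is continuous, piecewise affine, and supported in a ball $B_{R_0}$ of universal radius. It satisfies $\sum_is_i\partial_iw^0_i=0$. Because the eigenvalues are ordered, $|\nabla w^0|\le C$ uniformly in $S$. Its translates sum to
\[
w^\#=\big(2\varphi(y_2+\varphi(y_3)),\ 2\varphi(y_3),\ 0\big),
\]
and direct differentiation gives
\[
I+e(w^\#)=m^\#\otimes m^\#,\qquad m^\#=\big(\varphi'(y_2+\varphi(y_3)),\,1,\,\varphi'(y_3)\big)\in\{\pm1\}^3 .
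\]
This is the pattern of \cite{C11} in adapted coordinates.

Split $[0,1]^3$ into finitely many simplices, independent of $S$, on which all integer translates of $w^0$ are affine. Repeat the partition periodically. Each simplex $T$ contains a ball of a universal radius $c_1\le1$.

\paragraph{Step 3. The cut-off.} Let $r\ge1$ be an integer and $t\ge t_0$. By scaling, we may estimate $\Lambda(t)$ on the $S$-cube $L^{-1}(0,r)^3$, with $L=L_S$ and $\delta=rt$. For a large universal constant $K_0$, put
\[
\eta_k=\exp\Big(-\frac1{K_0}\big(\dist(k,\R^3\setminus(0,r)^3)-R_0\big)_+\Big),\qquad w=\sum_{k\in\Z^3}(1-\eta_k)w^0(\cdot-k).
\]
Then $w\in H_0^1((0,r)^3)$. For $T\subset k+[0,1]^3$ write $\eta_T=\eta_k$. If the support of $w^0(\cdot-k')$ meets $T$, then $|\eta_{k'}-\eta_T|\le C\eta_T/K_0$. We can thus fix $K_0$ so that, on each $T$,
\[
I+e(w)=(1-\eta_T)\,m^\#\otimes m^\#+\eta_T(I+R_T),\qquad|R_T|\le\tfrac12 .
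\]
The weights decay exponentially away from the boundary, so
\begin{equation}\label{eq:layer}
\sum_{T\subset[0,r]^3}\frac{|T|}{r^3}\sqrt{\eta_T}\le\frac Cr .
\end{equation}

The field $u^0(x)=L^Tw(Lx)$ is divergence-free. On $L^{-1}T$ we have $S+e(u^0)=S_T:=L^T(I+e(w))L$, a constant matrix of trace one. The vector $\hat m=L^Tm^\#$ has unit length, and
\begin{equation}\label{eq:ST}
\tfrac12\eta_TS\le S_T\le3S,\qquad S_T\le\hat m\otimes\hat m+\tfrac32\eta_TS .
\end{equation}
In particular $S_T\in\mathcal S$. Taking the trace of the last inequality over $\hat m^\perp$ gives
\begin{equation}\label{eq:gain}
d(S_T)\le\tfrac32\eta_T\Big(1-\sum_is_i^2\Big)\le3\eta_T\,d(S).
\end{equation}
Likewise, the trace of $S_T\le3S$ over $a_3^\perp$ gives $1-a_3\cdot S_Ta_3\le3d(S)$. Let $a_T$ be the top eigenvector of $S_T$, oriented so that $a_T\cdot a_3\ge0$. By \eqref{eq:defect},
\begin{equation}\label{eq:near}
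|S_T-a_3\otimes a_3|^2+|a_T-a_3|^2\le Cd(S).
\end{equation}

\paragraph{Step 4. The recursion.} Assume first $\delta\le c_1/2$. Shrink each $T$ about the centre of its ball by the factor $1-\delta/c_1$, and let $U_T$ be the preimage under $L$ of the interior of the smaller simplex. Since $|Lx|\le|x|$, the set $U_T$ has distance at least $\delta$ from the boundary of $L^{-1}T$.

On $L^{-1}T\setminus U_T$ take
\[
u=u^0,\qquad m=a_T+\min\{1,\dist(x,U_T)/\delta\}\,(a_3-a_T).
\]
These sets fill a volume fraction at most $C\delta$. By \eqref{eq:near}, the energy density on them is at most $Cd(S)$.

On $U_T$ take an almost optimal pair for $\mathcal E(S_T,U_T)$ and add its displacement to $u^0$. By \eqref{eq:ST}, $L_{S_T}U_T$ contains a ball of radius $\varrho_T=\frac{c_1}2\sqrt{\eta_T/2}\le r$. So \eqref{eq:fill} applies. Together with \eqref{eq:gain} and \eqref{eq:layer} it gives
\[
\Lambda(t)\le Crt+\frac{CK}{1-\gamma}(rt)^\gamma\sum_T\frac{|T|}{r^3}\eta_T^{1-\gamma/2}\le Crt+\frac{C_1}{1-\gamma}\,r^{\gamma-1}Kt^\gamma .
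\]
If $\delta=rt>c_1/2$, the same bound follows from $\Lambda\le2$.

Choose $r=r(\gamma)$ so that $C_1r^{\gamma-1}\le(1-\gamma)/2$. Then $t^{-\gamma}\Lambda(t)\le Cr+K/2$ for $t_0\le t\le1$, while $t^{-\gamma}\Lambda(t)\le2$ for $t\ge1$. Hence $K\le Cr$, independently of $t_0$.

To conclude, apply \eqref{eq:fill} with $U=Y$ and $\varrho=\sqrt{s_1}/2$, and replace $m$ by the unit field $n$ of Lemma~\ref{lem:proj}. This changes the energy by at most a constant factor, because
\[
|n-m|\le3(1-|m|^2)=3\tr\big(S+e(u)-m\otimes m\big).\qedhere
\]
\end{proof}

\subsection{The cost of director walls}

\begin{proposition}\label{prop:wall}
Let $S'=\operatorname{diag}(s_2,s_3)$ with $s_2,s_3>0$ and $s_2+s_3=1$. There is $\kappa>0$ with the following property. Let $B\subset\R^2$ be a disc of radius $h$, let $0<\delta\le\kappa h$, and let $v,m\in H^1(B;\R^2)$ satisfy $|m|\le1$ and $\fint_B|v|^2\le\kappa h^2$. Then
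\[
\fint_B|S'+e(v)-m\otimes m|^2+(1-|m|^2)^2+\delta^2|\nabla m|^2\ge\kappa\,\frac\delta h .
\]
\end{proposition}

\begin{proof}
Rescale to the unit disc. If the claim fails, there are $\delta_j\to0$ and $(v_j,m_j)$ with $v_j\to0$ in $L^2$ and energies $o(\delta_j)$. By Korn's inequality, $v_j\wto0$ in $H^1$.

\paragraph{Step 1. Complex form.} Identify $\R^2$ with the complex plane and write $\partial=\frac12(\partial_1-i\partial_2)$, $\bar\partial=\frac12(\partial_1+i\partial_2)$. On $B_{1/2}$, let $V_j$ be the mollification of $S'x+v_j$ at scale $\delta_j$, and put
\[
p_j=2\partial V_j,\qquad q_j=2\bar\partial V_j,\qquad w_j=\tfrac12\operatorname{Im}p_j .
\]
Then $\partial q_j=\bar\partial p_j$. In terms of $e=e(V_j)$ we have $\operatorname{Re}p_j=\tr e$ and $q_j=e_{11}-e_{22}+2ie_{12}$. Let
\[
D_j=|\operatorname{Re}p_j-1|+\big||q_j|-1\big|,\qquad G_j=|\nabla p_j|+|\nabla q_j| .
\]
Second derivatives of $V_j$ are linear combinations of first derivatives of $e(V_j)$. The standard estimates for mollifiers therefore give $\int D_j^2+\delta_j^2G_j^2=o(\delta_j)$. Thus $D_j\to0$ in $L^2$ and $D_jG_j\to0$ in $L^1$.

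\paragraph{Step 2. Entropies.} For odd $b\ge3$, let $\alpha_b=\pm\sqrt{b^2-1}$ and $k_b=(b+1)/\alpha_b=\alpha_b/(b-1)$. Dropping the index $j$, put $\hat p=1+2iw$, $\hat q=q/\max\{|q|,\frac12\}$ and
\[
Z_b=e^{i\alpha_bw}\,\hat q^{\,(b+1)/2},\qquad Z_b^\flat=k_b\,\overline{\hat q}\,Z_b .
\]
These are bounded Lipschitz functions of $(w,q)$. Where $|q|>1/2$, write $\hat q=e^{2i\vartheta}$ locally and differentiate. One finds
\[
\partial Z_b-\bar\partial Z^\flat_b=\frac{b+1}2\,\overline{\hat q}\,Z_b\,R+\frac{\alpha_b}2\,Z_b\,\overline R,\qquad R:=\partial\hat q-\bar\partial\hat p .
\]
Where $|q|\le1/2$ we have $D\ge1/2$, so both sides are $O(DG)$. Now $R=\partial(\hat q-q)-\bar\partial(\hat p-p)$, and $|\hat q-q|+|\hat p-p|\le D$. The product rule yields
\[
\partial Z_b-\bar\partial Z_b^\flat=\Div O(D)+O(DG).
\]
The right side tends to zero in $H^{-1}+L^1$, and the left side is bounded in $W^{-1,\infty}$. By Murat's lemma \cite{Mu}, the sequence is precompact in $H^{-1}_{\rm loc}$.

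We use the following case of the div-curl lemma \cite{T}. If $U_j\wto U$ and $U^\flat_j\wto U^\flat$ in $L^2$, and $\partial U_j-\bar\partial U_j^\flat$ is precompact in $H^{-1}_{\rm loc}$, then $|U_j|^2-|U_j^\flat|^2\to|U|^2-|U^\flat|^2$ in distributions.

Pass to a subsequence generating a Young measure for $(w_j,q_j)$. In the rest of the proof, $\av\cdot$ and $\Var$ denote mean and variance for this measure at a typical point. It is a probability measure on $\R\times S^1$ with $\av w=0$ and $\av q=s_2-s_3$. Hence
\begin{equation}\label{eq:varq}
\Var q=1-(s_2-s_3)^2>0 .
\end{equation}
The div-curl lemma for $(q_j,p_j)$ gives $4w_j^2\to\Var q$ in distributions. By lower semicontinuity,
\begin{equation}\label{eq:varw}
4\Var w\le\Var q .
\end{equation}
Applied to $U=zZ_b+z'Z_{b+2}$ and $U^\flat=zZ^\flat_b+z'Z^\flat_{b+2}$, the lemma gives
\begin{equation}\label{eq:tartar}
\av{|U^\flat|^2-|U|^2}=|\av{U^\flat}|^2-|\av U|^2 .
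\end{equation}
At almost every point this holds for all $b$, all signs and all complex $z,z'$, since both sides are Hermitian forms in $(z,z')$.

\paragraph{Step 3. Reduction of the Young measure.} Take $\alpha_b$ and $\alpha_{b+2}$ of the same sign, and write $k=k_b$, $k'=k_{b+2}$. Choose $(z,z')\ne0$ with $\av{U^\flat}=0$. The right side of \eqref{eq:tartar} is then non-positive, so
\[
(k^2-1)|z|^2+(k'^2-1)|z'|^2\le2(kk'-1)\,|z||z'|\,\big|\av{\overline{Z_b}Z_{b+2}}\big| .
\]
Since $k^2,k'^2>1$, neither $z$ nor $z'$ vanishes. The inequality of arithmetic and geometric means gives
\[
\big|\av{e^{i(\alpha_{b+2}-\alpha_b)w}q}\big|\ge\frac{\sqrt{(k^2-1)(k'^2-1)}}{kk'-1}=\frac{\sqrt{b+3}+\sqrt{b-1}}{2\sqrt{b+1}} .
\]
Letting $b\to\infty$ for each sign, we get $|\av{e^{\pm2iw}q}|=1$. Hence $e^{2iw}q$ and $e^{-2iw}q$ are both constant on the support of the measure, and so is their product $q^2$.

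For two points $(w,q)$ and $(\tilde w,\tilde q)$ of the support, it follows that either $q=\tilde q$, or $q=-\tilde q$ and $|w-\tilde w|\ge\pi/2$. Therefore $\Var w\ge\frac{\pi^2}{16}\Var q$. As $\pi^2>4$, this contradicts \eqref{eq:varq} and \eqref{eq:varw}.
\end{proof}

\end{document}
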